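\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\bar\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\sl Optimal local hypercontractivity\\ under a curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the condition $CD(\rho,n)$, for every real $\rho$, by local and dimension dependent hypercontractive bounds, in direct and in reverse form. This extends a theorem of Bakry, Bolley and Gentil, which requires $\rho=0$, a single base point and a linear relation between the times. For $\rho=0$ we remove the last two restrictions and find the exact constant. For $\rho\neq0$ we determine all the times for which a direct bound with positive exponents holds. Throughout this range, spheres and hyperbolic spaces attain our constant up to a factor independent of the dimension.
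\end{abstract}

\section{Introduction}

By Nelson's theorem \cite{nelson}, the Ornstein-Uhlenbeck semigroup at time $t$ is a contraction from $L^p$ to $L^q$ of the Gaussian measure, $1<p<q$, exactly when $q-1\le e^{2t}(p-1)$. Gross \cite{gross} identified such bounds with a logarithmic Sobolev inequality for the invariant measure. For a general diffusion semigroup $(P_t)_{t\ge0}$, one gets more precise, \emph{local} statements by computing the norms with respect to the heat kernel measures. Let
\[
\|f\|_{p,a,x}=\big(P_a(f^p)(x)\big)^{1/p},\qquad \|f\|_{0,a,x}=\exp\big(P_a(\log f)(x)\big)
\]
for positive $f$. The question is then to find the best constant $C$ in
\begin{align}
\|P_tf\|_{q,b,y}&\le C\,\|f\|_{p,a,x}&&(p>1),\label{direct}\\
\|f\|_{p,a,x}&\le C\,\|P_tf\|_{q,b,y}&&(p<1).\label{reverse}
\end{align}

Bakry, Bolley and Gentil \cite{bbg1} treated two situations, both with $x=y$. Under $CD(\rho,\infty)$ they obtained $C=1$ for $a=b+t$ and $(q-1)(e^{2\rho b}-1)=(p-1)(e^{2\rho a}-1)$. Their main result \cite[Theorem 4.1]{bbg1} states that $CD(0,n)$ is equivalent to \eqref{direct} for $1<p<q$ and
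\begin{equation}\label{bbg}
pa=qb+t,\qquad C=M^{n/2},\qquad
M=\Big(\frac{p-1}{b}\Big)^{1-\frac1p}\Big(\frac{q-1}{a}\Big)^{\frac1q-1}\Big(\frac{t}{q-p}\Big)^{\frac1q-\frac1p},
\end{equation}
and also to a similar form of \eqref{reverse} for $0<q<p<1$ or $q<p<0$. The proof integrates the dimensional local logarithmic Sobolev inequality of Bakry and Ledoux \cite{bl}.

Local logarithmic Sobolev inequalities equivalent to $CD(\rho,n)$ were later given in \cite{bbg2}, where they lead to Li-Yau, Harnack and ultracontractive bounds. Versions on space forms are in \cite{es}. Heat kernels at different points or times are compared in \cite{wang,bgl2,kuwada}, and the dimension free local bounds have analogues along Ricci flows \cite{bamler,koirala}. For the invariant measure, the sharp $L^p$-$L^q$ bound on $RCD(0,N)$ spaces is proved in \cite{hkp}. To our knowledge, however, \eqref{bbg} has not been extended to $\rho\ne0$, or away from the surface $pa=qb+t$.

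\medskip

Here we carry out both extensions. In Section~\ref{sec-main} we show that $CD(\rho,n)$ is equivalent to each of \eqref{direct} and \eqref{reverse}, with
\begin{equation}\label{const}
C=M^{n/2}\exp\Big(\frac{d(x,y)^2}{4D}\Big).
\end{equation}
The numbers $M$ and $D$ do not depend on $n$. They are elementary integrals attached to a quadrilateral and a quadratic polynomial. This statement contains both results of \cite{bbg1} and Wang's Harnack inequality \cite{wang}.

In Section~\ref{sec-flat} we take $\rho=0$. Then $D=|pa-qb-t|$, the exponents may have any sign, and \eqref{const} is the exact Euclidean constant.

Section~\ref{sec-curved} deals with optimality for $\rho\neq0$. Let $p>1$ and $q>0$. We obtain \eqref{direct} for all times if $\rho>0$, and for $pa>qb+t$ if $\rho<0$. The latter condition is necessary when $n>1$, so that in negative curvature no bound survives on the surface of \eqref{bbg}. In the whole range, the best constant on the $n$-dimensional sphere or hyperbolic space of Ricci curvature $\rho$ is at least $c$ times \eqref{const}, where $c>0$ does not depend on $n$ when $d(x,y)^2/(n-1)$ is fixed. In particular $M$ cannot be lowered. For $\rho>0$ we prove the same for \eqref{reverse}, for all $p<1$ and all real $q$.

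For $\rho\ne0$ we do not determine the remaining dimension free factor. Nor do we claim optimality in \eqref{direct} when $\rho\neq0$ and $q<0$, or in \eqref{reverse} when $\rho<0$.

The next section fixes the setting and gives the one consequence of the curvature condition that we need.

\section{The setting and a $\Gamma_2$ computation}\label{sec-setting}

Let $E$ be a complete connected Riemannian manifold with distance $d$, and let $L=\Delta+\nabla V\cdot\nabla$ with $V$ smooth. Put $\Gamma(f,h)=\nabla f\cdot\nabla h$, $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$. Following \cite{be}, the condition $CD(\rho,n)$ means that
\[
\Gamma_2(f)\ge\rho\,\Gamma(f)+\frac1n(Lf)^2
\]
for all smooth $f$. We always assume that $CD(\rho_0,\infty)$ holds for some $\rho_0\in\R$, so that the diffusion generated by $L$ does not explode.

Let $\A$ be the algebra of smooth $f$ such that $f$, $\Gamma(f)$ and $Lf$ are bounded. On $\A$ one has $LP_t=P_tL$ and $\Gamma(P_tf)\le e^{-2\rho_0t}P_t\Gamma(f)$, so $P_t$ preserves $\A$, with bounds locally uniform in $t$ (see \cite{bgl,wangbook}).

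The bounds \eqref{direct} and \eqref{reverse} are understood for measurable $f$ with $\log f$ bounded. By dominated convergence it is enough to prove them for $\log f\in\A$. If $p,q>0$, they extend to all $f\ge0$ by monotone limits.

Fix $v\in\A$, $k\in\R$, $u>0$ and $z\in E$. For $0\le\tau\le u$ define
\[
v_\tau=\log\|e^v\|_{k,u-\tau,\cdot},\qquad
[h]_\tau=\frac{P_\tau(h\,e^{kv_\tau})(z)}{P_u(e^{kv})(z)},\qquad
m(\tau)=[Lv_\tau]_\tau,\qquad \gamma(\tau)=[\Gamma(v_\tau)]_\tau .
\]
Note that $[1]_\tau=1$. The following lemma is the computation of \cite{bl,bbg2}, written for an arbitrary exponent.

\begin{lem}\label{lem}
The quantity $\Psi=\log\|e^v\|_{k,u,z}$ satisfies
\[
\partial_u\Psi=m(\tau)+k\gamma(\tau)\ \text{ for every }\tau,\qquad
\partial_k\Psi=\int_0^u\gamma\,d\tau,\qquad |\nabla_z\Psi|^2=\gamma(0).
\]
Under $CD(\rho,n)$ one has $d\gamma\ge2\big(\rho\gamma+m^2/n\big)d\tau$ as measures on $[0,u]$.
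\end{lem}

\begin{proof}
We have $\partial_\tau v_\tau=-Lv_\tau-k\Gamma(v_\tau)$, and hence
\[
(\partial_\tau+L)(h\,e^{kv_\tau})=e^{kv_\tau}\big(\partial_\tau h+Lh+2k\Gamma(v_\tau,h)\big)
\]
for smooth $h=h(\tau,\cdot)$. The last bracket equals $0$ for $h=Lv_\tau+k\Gamma(v_\tau)$. It equals $k\Gamma(v_\tau)$ for $h=v_\tau$, and $2\Gamma_2(v_\tau)$ for $h=\Gamma(v_\tau)$. These three functions $h$ are bounded, and we apply It\^o's formula along the diffusion started at $z$.

The first choice shows that $m+k\gamma$ is constant, and its value at $\tau=0$ is $\partial_u\Psi$. The second gives $k\,\partial_k\Psi=[v]_u-\Psi=k\int_0^u\gamma$, and the case $k=0$ follows by continuity. The formula for $\nabla_z\Psi$ is the definition of $\gamma(0)$.

With the third choice, $CD(\rho,n)$ shows that
\[
e^{kv_\tau}\Gamma(v_\tau)-2\int_0^\tau e^{kv_\sigma}\Big(\rho\,\Gamma(v_\sigma)+\frac1n(Lv_\sigma)^2\Big)d\sigma,
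\]
evaluated along the diffusion, is a bounded local submartingale. We take expectations and use $[(Lv_\tau)^2]_\tau\ge m(\tau)^2$.
\end{proof}

\section{Hypercontractivity under $CD(\rho,n)$}\label{sec-main}

Fix real numbers $\rho$, $p\ne1$ and $q$, and let $\eps=\sgn(p-1)$. Take $\theta\in(0,1)$ with $\theta\,\frac{q-1}{p-1}\le1$. In the $(r,s)$-plane consider the points
\[
X=(0,s_X)=(0,1-p),\qquad Y=(0,s_Y)=(0,(1-q)\theta),\qquad B=(\theta,\theta),\qquad A=(1,1).
\]
The sides $XA$, $YB$ and $BA$ have slopes $p$, $q$ and $1$. We orient them by increasing $r$. The condition on $\theta$ says that $\eps(s_Y-s_X)\ge0$. Thus the broken line $YBA$ lies above $XA$ if $p>1$, and below it if $p<1$. Let $T$ be the closed region between the two.

Let $Q$ be a real polynomial of degree at most two. We call the pair $(\theta,Q)$ \emph{admissible} if
\[
g(r,s):=Q(s)+2\rho r>0\quad\text{on }T.
\]
Its \emph{times} are
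\begin{equation}\label{times}
a=\int_{XA}\frac{dr}g,\qquad b=\int_{YB}\frac{dr}g,\qquad t=\int_{BA}\frac{dr}g,
\end{equation}
and its constants $D$ and $M$ are defined by
\begin{equation}\label{DM}
D=\Big|\int_{s_X}^{s_Y}\frac{ds}{Q(s)}\Big|,\qquad
\log M=\frac14\iint_T\frac{Q'(s)^2}{g(r,s)^2}\,dr\,ds .
\end{equation}
If $D=0$ we only allow $x=y$, and we read $d(x,y)^2/4D$ as $0$.

\begin{thm}\label{thm-main}
Let $\rho\in\R$ and $1\le n<\infty$. The following are equivalent:
\begin{enumerate}[(i)]
\item $L$ satisfies $CD(\rho,n)$;
\item for all $p>1$, $q\in\R$, all admissible pairs, all $x,y\in E$ and all positive $f$,
\[
\|P_tf\|_{q,b,y}\le M^{n/2}\,e^{d(x,y)^2/4D}\,\|f\|_{p,a,x};
\]
\item for all $p<1$, $q\in\R$, all admissible pairs, all $x,y\in E$ and all positive $f$,
\[
\|f\|_{p,a,x}\le M^{n/2}\,e^{d(x,y)^2/4D}\,\|P_tf\|_{q,b,y}.
\]
\end{enumerate}
\end{thm}

A pair depends on four real parameters, so one is left once the times are prescribed. Sections~\ref{sec-flat} and~\ref{sec-curved} show that the times can be prescribed, and how the last parameter should be chosen.

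\begin{rem}
For constant $Q$ one finds $M=1$, $a=b+t$ and
\[
D=\eps\,\frac{(p-1)(e^{2\rho a}-1)-(q-1)(e^{2\rho b}-1)}{2\rho},
\]
and the proof below only uses $CD(\rho,\infty)$. The case $D=0$ gives the dimension free bounds of \cite{bbg1}. The limit $b\to0$ with $p>1$ is the Harnack inequality of \cite{wang}.
\end{rem}

As in \cite{gross,bbg1}, the proof differentiates a norm along a path of parameters. We move the base point along a geodesic as in \cite{wang}. We also integrate the inequality of Lemma~\ref{lem} against a weight, as is done for Li-Yau estimates in \cite{bg}. The weight $1/g$ is chosen so that the curvature terms cancel exactly.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\log f\in\A$. Consider a broken line in $T$ going from $(0,\sigma)$ to $(\eta,\eta)$ and then to $A$. Its first segment has slope $k=1-\sigma/\eta$. For $z\in E$ put
\[
u=\int_0^\eta\frac{dr}{g(r,\sigma+kr)},\qquad t_\eta=\int_\eta^1\frac{dr}{g(r,r)},\qquad
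\Psi(\eta,\sigma,z)=\log\|P_{t_\eta}f\|_{k,u,z}.
\]
Then $\Psi(1,s_X,x)=\log\|f\|_{p,a,x}$ and $\Psi(\theta,s_Y,y)=\log\|P_tf\|_{q,b,y}$.

Let $\eta$ and $\sigma$ vary, with $z$ fixed for the moment, and denote derivatives by a dot. The vertical velocity of the first segment is
\[
\ell(r)=\dot\sigma+\dot kr=\dot\sigma\Big(1-\frac r\eta\Big)+\frac{\sigma\dot\eta}{\eta^2}\,r ,
\]
so that $\ell'=\dot k$ and $\ell(\eta)=(1-k)\dot\eta$. With integrals taken along this segment,
\[
\dot t_\eta=-\frac{\dot\eta}{g(\eta,\eta)},\qquad
\dot u=\frac{\dot\eta}{g(\eta,\eta)}-\int_0^\eta\frac{\ell\,Q'}{g^2}\,dr .
\]
We apply Lemma~\ref{lem} to $v=\log P_{t_\eta}f$, and identify $r\in[0,\eta]$ with $\tau\in[0,u]$ through $d\tau=dr/g$. The derivative of $\Psi$ with respect to $t_\eta$ is $[Lv+\Gamma(v)]_u=m(u)+\gamma(u)$. Therefore
\begin{equation}\label{var1}
\dot\Psi=\int_0^\eta\frac{\ell'\gamma}{g}\,dr-\int_0^\eta(m+k\gamma)\frac{\ell\,Q'}{g^2}\,dr-\frac{\ell(\eta)\gamma(u)}{g(\eta,\eta)} .
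\end{equation}
Since $dg/dr=kQ'+2\rho$ along the segment, an integration by parts gives
\[
\dot\Psi=-\frac{\dot\sigma\,\gamma(0)}{Q(\sigma)}-\int\frac\ell g\,d\gamma+\int_0^\eta\frac{\ell}{g^2}\,(2\rho\gamma-mQ')\,dr .
\]
Assume (i), and suppose that $\ell\ge0$. By Lemma~\ref{lem} and the inequality $-\frac2nm^2-mQ'\le\frac n8Q'^2$,
\begin{equation}\label{var2}
\dot\Psi\le-\frac{\dot\sigma}{Q(\sigma)}\,|\nabla_z\Psi|^2+\frac n8\int_0^\eta\ell\,\frac{Q'^2}{g^2}\,dr .
\end{equation}

Let $p>1$. We first decrease $\eta$ from $1$ to $\theta$, keeping $\sigma=s_X<0$ and $z=x$. We then increase $\sigma$ from $s_X$ to $s_Y$, keeping $\eta=\theta$. In both stages $\ell\ge0$, and the broken line sweeps $T$ exactly once. So the last term of \eqref{var2} integrates to $\frac n2\log M$.

During the second stage we also move $z$ from $x$ to $y$ along a minimal geodesic, at speed $d(x,y)\dot\sigma/(DQ(\sigma))$. Together with the first term of \eqref{var2}, this contributes at most
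\[
\frac{\dot\sigma}{Q(\sigma)}\Big(\frac{d(x,y)}D|\nabla_z\Psi|-|\nabla_z\Psi|^2\Big)\le\frac{\dot\sigma}{Q(\sigma)}\,\frac{d(x,y)^2}{4D^2},
\]
which integrates to $d(x,y)^2/4D$. This proves (ii). If $p<1$, the same deformation run backwards has $\ell\ge0$, and it gives (iii).

\smallskip

Conversely, assume (ii) or (iii), and fix $p$ accordingly. Let $h\in C_c^\infty(E)$, $\kappa\in\R$ and $a>0$. Put $\Lambda=2\rho/(e^{2\rho a}-1)$, read as $1/a$ if $\rho=0$. For small $\lambda$ take
\[
f=e^{\lambda h},\qquad Q(s)=\Lambda+\lambda\kappa s,\qquad q=1+\frac{p-1}\theta,\qquad y=x .
\]
These pairs are admissible, with $Y=X$, and the assumed inequality becomes an equality at $\theta=1$. We differentiate it there by \eqref{var1}, with $\ell=(p-1)r$, and divide by $|p-1|$. This gives, along $XA$,
\[
\int_0^u\gamma\,d\tau-(m+p\gamma)\int_0^1\frac{rQ'}{g^2}\,dr-\frac{\gamma(u)}{g(A)}\le\frac n8\int_0^1\frac{rQ'^2}{g^2}\,dr .
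\]
As $\lambda\to0$ we have $u\to a$, and the terms of order $\lambda^2$ read
\[
\frac12\big(P_a(h^2)-(P_ah)^2\big)-\frac{1-e^{-2\rho a}}{2\rho}P_a\Gamma(h)
\le\Big(\kappa P_aLh+\frac n8\kappa^2\Big)\int_0^1\frac{r\,dr}{(\Lambda+2\rho r)^2}.
\]
Dividing by $a^2$ and letting $a\to0$, we get $\rho\Gamma(h)-\Gamma_2(h)\le\frac12\kappa Lh+\frac n{16}\kappa^2$ at $x$. The choice $\kappa=-4Lh(x)/n$ yields (i).
\end{proof}

\section{The case $\rho=0$ and Gaussian functions}\label{sec-flat}

Given $a,b,t>0$ and $\kappa\in\R$, let
\[
\omega_0=1+\kappa t,\qquad\omega_1=1+\kappa pa,\qquad\omega_2=1+\kappa(qb+t).
\]
On the interval of $\kappa$ where these three numbers are positive, set
\[
\Phi(\kappa)=\frac1p\log\omega_1-\log\omega_0-\frac1q\log\frac{\omega_2}{\omega_0},
\]
extended by continuity to $p=0$ and to $q=0$.

\begin{thm}\label{thm-flat}
Let $a,b,t>0$, $p\neq1$, $q\in\R$ and $D=\eps(pa-qb-t)$. Suppose that $D>0$, or that $D=0$ and $p$ lies strictly between $1$ and $q$. If $p>1$, suppose also that $pa>t$. Then $CD(0,n)$ implies \eqref{direct} if $p>1$, and \eqref{reverse} if $p<1$, with
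\[
\log C=\frac n2\max_\kappa\big(\eps\,\Phi(\kappa)\big)+\frac{d(x,y)^2}{4D}.
\]
For the Laplacian on $\R^n$ this is the best constant, for all $x$ and $y$.
\end{thm}

\begin{proof}
We first check that $\eps\Phi\to-\infty$ at both ends of the interval.

Let $p>1$. At the left end $\omega_1\to0$, while $\omega_0$ has a positive limit. So does $\omega_2$ unless $D=0$, and then $\omega_2=\omega_1$ and $1/p>1/q$. At the right end, $\Phi=(1/p-1)\log\kappa+O(1)$ if $qb+t>0$. Otherwise $q<0$ and $\omega_2/\omega_0\to0$, while $\frac1p\log\omega_1-\log\omega_0$ is bounded above.

Let $p<1$. At the left end, $\log\omega_0+\frac1q\log(\omega_2/\omega_0)\to-\infty$. There $\omega_1$ has a positive limit unless $D=0$ and $0\le q<p$, and in that case the term $-\frac1p\log\omega_1$ is dominated. At the right end, $-\Phi=(1-1/p)\log\kappa+O(1)$ if $p>0$, and $-\Phi=-\kappa a+O(\log\kappa)$ if $p=0$. If $p<0$, then $\omega_1\to0$, and the coefficient of $\log\omega_1$ in $-\Phi$ is $-1/p>0$, or $1/q-1/p>0$ when $D=0$.

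Let now $\kappa$ be a maximum point. The equation $\Phi'(\kappa)=0$ reads
\[
R:=\frac a{\omega_1}=\frac t{\omega_0}+\frac b{\omega_0\omega_2}.
\]
Take $\theta=b/(R\omega_0\omega_2)\in(0,1)$ and $Q=w^2/R$, where $w(s)=1-\kappa R(1-s)$. The values of $w$ at $A,B,X,Y$ are $1$, $1/\omega_0$, $1/\omega_1$, $1/\omega_2$, and $R(s_Y-s_X)=\eps D/(\omega_1\omega_2)$. So the pair is admissible.

The mean of $w^{-2}$ over a segment is the inverse of the product of the end values of $w$. Hence \eqref{times} and \eqref{DM} give back $a,b,t$ and $D$. Since $(w'/w)^2=-(w'/w)'$,
\[
\log M=\eps\Big(\int_{XA}-\int_{YB}-\int_{BA}\Big)\frac{w'}w\,dr=\eps\,\Phi(\kappa).
\]
The bound now follows from Theorem~\ref{thm-main}.

On $\R^n$ take $f(z)=\exp(-\kappa|z|^2/4+\xi\cdot z)$, a limit of its truncations. A Gaussian integration gives
\begin{equation}\label{gauss}
\log\frac{\|P_tf\|_{q,b,y}}{\|f\|_{p,a,x}}=\frac n2\Phi(\kappa)+K_{qb+t}(y)-K_{pa}(x),\qquad
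K_\sigma(z)=\frac{-\kappa|z|^2/4+\xi\cdot z+\sigma|\xi|^2}{1+\kappa\sigma}.
\end{equation}
We may choose the origin and $\xi$ so that $x=-2pa\,\xi$ and $y=-2(qb+t)\xi$. As $K_\sigma(-2\sigma\xi)=-\sigma|\xi|^2$, the last two terms add up to $\eps D|\xi|^2=\eps|x-y|^2/4D$. So equality holds.
\end{proof}

\begin{rem}
Apart from boundary cases with $D=0$, the theorem covers all the parameters for which a bound holds on $\R^n$. Indeed, take $x=y=0$ in \eqref{gauss}. If $D<0$, then $\kappa=0$ and $|\xi|\to\infty$ show that there is no bound. If $D\geq0$, $p>1$ and $pa\le t$, then $\Phi\to+\infty$ as $\kappa\downarrow-1/t$.
\end{rem}

\begin{rem}
It is asked in \cite{bbg1} whether all the maximizers of \eqref{bbg} on $\R^n$ are Gaussian. This reduces to a known result. Take $x=y=0$ and write $f=e^{-\kappa|z|^2/4}h$. Completing squares gives
\[
\frac{\|P_tf\|_{q,b,0}}{\|f\|_{p,a,0}}=e^{n\Phi(\kappa)/2}\,\frac{\|P_{(1-\theta)R}\,h\|_{q,\theta R,0}}{\|h\|_{p,R,0}},\qquad\theta=\frac{p-1}{q-1}.
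\]
After a dilation, the last quotient is the one in Nelson's inequality at the critical time. It equals $1$ only for $h=ce^{\xi\cdot z}$ (see \cite{carlen,lieb}). So the answer is positive.
\end{rem}

\section{The case $\rho\neq0$: spheres and hyperbolic spaces}\label{sec-curved}

\subsection{Optimality of the constant and of the range}

For an integer $n\ge2$, let $E^n_\rho$ be the $n$-dimensional sphere or hyperbolic space with Ricci curvature $\rho\ne0$. Its Laplacian satisfies $CD(\rho,n)$.

Write $\disc Q=Q'^2-2QQ''$ for the discriminant, and let
\[
\bg(r)=\frac{2Q''g-Q'^2}{16\rho}=-\frac{\disc Q}{16\rho}+\frac{Q''}4\,r .
\]
We call an admissible pair \emph{critical} if $\bg(0)\ge0$, and we then call $\delta=2D\sqrt{\bg(0)}$ its \emph{span}. For instance, a critical pair has span $0$ when $\disc Q=0$ or $X=Y$.

\begin{thm}\label{thm-sharp}
Let $a,b,t>0$ and $\delta\ge0$. Assume one of the following:
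\begin{enumerate}[(a)]
\item $\rho>0$, $\delta\sqrt\rho<\pi$, and either $p>1$, $q\ge0$, or $p<1$, $q\in\R$;
\item $\rho<0$, $p>1$, $q>0$ and $pa>qb+t$.
\end{enumerate}
Then there is a critical pair with times $a,b,t$ and span $\delta$. For any such pair there is $c>0$, independent of $n$, with the following property. For all $n\ge2$ and all $x,y\in E_\rho^n$ with $d(x,y)=\delta\sqrt{n-1}$, the best constant $C_n$ on $E^n_\rho$, in \eqref{direct} if $p>1$ and in \eqref{reverse} if $p<1$, satisfies
\[
c\,M^{n/2}e^{d(x,y)^2/4D}\le C_n\le M^{n/2}e^{d(x,y)^2/4D}.
\]
\end{thm}

\begin{rem}
Take $\delta=0$. Then $M$ is the smallest number such that the bound with $x=y$ and $C=M^{n/2}$ holds under $CD(\rho,n)$ for all $n$. Moreover, every $CD(\rho,n)$ semigroup satisfies the inequality of the model space $E_\rho^n$, up to the dimension free factor $1/c$. The restriction on $\delta$ in (a) only excludes antipodal points.
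\end{rem}

The condition on the times in (b) cannot be relaxed.

\begin{prop}
Let $\rho<0$, $n>1$, $p>1$, $q>0$ and $pa\le qb+t$. There is a $CD(\rho,n)$ semigroup for which no constant $C$ makes \eqref{direct} true for all $x=y$.
\end{prop}

\begin{proof}
On $\R$ take $V(z)=c\log(1+e^z)$. For small $c>0$ we have $V''+V'^2/(n-1)\le|\rho|$, which is $CD(\rho,n)$. Since $V''/2+V'^2/4$ is bounded, the Feynman-Kac formula shows that $P_u(x,dz)$ is comparable to $e^{(V(z)-V(x))/2}$ times the Gaussian kernel.

If $h$ is Lipschitz, the integral of $e^{\xi z+h(z)}$ against that Gaussian kernel is comparable to $e^{\xi x+u\xi^2+h(x+2u\xi)}$, with constants depending only on $u$ and the Lipschitz constant. Let $f(z)=e^{\xi z}$ and $x=-2qb\xi$, so that $x+2pa\xi\le2t\xi$. As $\xi\to+\infty$ we obtain
\begin{align*}
\log\|P_tf\|_{q,b,x}&=\xi x+(qb+t)\xi^2+ct\xi+O(1),\\
\log\|f\|_{p,a,x}&\le\xi x+pa\,\xi^2+ct\xi/p+O(1).
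\end{align*}
The difference tends to $+\infty$.
\end{proof}

The two parts of Theorem~\ref{thm-sharp} are proved in the next two subsections. Both use a geometric description of critical pairs. Equip $\R^2$ with the form $\ip zz=z_0^2+\sgn(\rho)z_1^2$. If $w:\R\to\R^2$ is affine and $Q=\ip ww$, then $\disc Q=-4\sgn(\rho)\det(w,w')^2$, so $\bg(0)\ge0$. Conversely, for a critical pair we have $Q=\ip ww$ with
\begin{equation}\label{w}
w(s)=\sqrt{Q(s_X)}\,\Big(1+\frac{Q'(s_X)}{2Q(s_X)}(s-s_X),\ \frac{\sqrt{|\disc Q|}}{2Q(s_X)}(s-s_X)\Big).
\end{equation}
The unit vector $w/\sqrt Q$ turns with circular or hyperbolic angular speed $|\det(w,w')|/Q$. So the angle between $w(s_X)$ and $w(s_Y)$ is
\begin{equation}\label{angle}
\psi=\tfrac12D\sqrt{|\disc Q|}=\delta\sqrt{|\rho|}.
\end{equation}

\subsection{Existence of critical pairs}

We use the following form of Browder's continuation theorem \cite{browder}. Let $K\subset\R^j$ be a compact box and let $h:[\theta_0,\theta_1]\times K\to\R^j$ be continuous. Suppose that, for all $\theta$, each $h_i$ is positive on one fixed $i$-th face of $K$ and negative on the opposite one. Then $\{h=0\}$ contains a connected set which meets both $\{\theta=\theta_0\}$ and $\{\theta=\theta_1\}$.

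Let $\theta_*=\frac{p-1}{q-1}$ if $p$ lies strictly between $1$ and $q$, and $\theta_*=1$ otherwise. Suppose first that $\delta>0$. Fix unit vectors $x,y\in\R^2$ at angle $\psi=\delta\sqrt{|\rho|}$, with $x_0,y_0>0$ if $\rho<0$. For $\theta\in(0,\theta_*)$ and $\mu,\nu>0$, let $w$ be the affine map with
\[
w(s_X)=\mu x,\qquad w(s_Y)=\nu y,
\]
and let $Q=\ip ww$. If this pair is admissible, then it is critical with span $\delta$, by \eqref{angle}. Denote its times by $a',b',t'$. We have to solve $(a',b',t')=(a,b,t)$.

\medskip\noindent\emph{First case: $\rho>0$.}
Here $Q>0$, so all these pairs are admissible. On $XA$ we have $|w|\ge|\mu-\beta r|$ with $\beta=|pw'|$. Splitting the integral at $\beta r=\mu/2$ gives
\[
a'\le\int_0^1\frac{dr}{(\mu-\beta r)^2+2\rho r}\le\frac4{\mu^2}+\frac{\pi\sqrt{2/\rho}}{\mu}.
\]
The same bound holds for $b'$, with $\nu$ in place of $\mu$. So there is $\Lambda$, independent of $\theta$ and $\psi$, such that $a'<a$ for $\mu\ge\Lambda$ and $b'<b$ for $\nu\ge\Lambda$.

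If $\mu,\nu\le\Lambda$ and $w'$ stays bounded, then $g\le\mu^2+O(r)$ on $XA$, so $a'\to\infty$ as $\mu\to0$. Likewise $b'\to\infty$ as $\nu\to0$, provided $\theta$ stays away from $0$. This applies when $\theta$ lies in an interval $[\theta_0,\theta_1]\subset(0,\theta_*)$. Over every such interval we therefore get a connected set of solutions of $a'=a$, $b'=b$. We now follow $t'$ along these solutions.

As $\theta\to0$, we have $|s_Y-s_X|\to|p-1|$, so $w'$ stays bounded. Also $\min_{YB}Q\le\theta/b$. Hence $g(B)\to0$ and $t'\to\infty$, uniformly in $\psi$. On the other hand,
\begin{equation}\label{tbound}
t'\le\min\Big\{\frac1{2\rho}\log\frac1\theta,\ \frac\pi{|w'|\sqrt{2\rho\theta}}\Big\}.
\end{equation}
This gives $t'\to0$ as $\theta\to\theta_*$. Indeed, this is clear if $\theta_*=1$. Otherwise $s_Y-s_X\to0$, and a bounded subsequence of $w'$ would force $\mu x-\nu y\to0$, hence $\mu\to0$ and $a'\to\infty$. So $|w'|\to\infty$. By connectedness, $t'=t$ for some solution.

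To reach $\delta=0$, let $\psi\to0$ in the solutions just found. By \eqref{tbound} and the estimates before it, $\theta$ stays in a compact subset of $(0,1)$, $w'$ is bounded, and $\mu,\nu$ are bounded above and away from $0$. A limit pair has $Q\ge0$ everywhere and $Q\ge\min(\mu,\nu)^2$ on $XY$. It is therefore admissible, and critical with times $a,b,t$ and span $0$.

\medskip\noindent\emph{Second case: $\rho<0$.}
Now $s_X<s_Y<\theta<1$ and $s_X<0$. Describe $XA$ and the broken line $XYBA$ as graphs $r=r_1(s)$ and $r=r_2(s)$ over $[s_X,1]$, and put $g_i=Q+2\rho r_i$. For a constant $C_0=C_0(p,q,\rho)$,
\begin{equation}\label{g12}
0\le g_2-g_1\le C_0(s-s_X)(1-s).
\end{equation}
The pair is admissible exactly when $g_1>0$ on $[s_X,1]$, and then
\[
pa'=\int_{s_X}^1\frac{ds}{g_1},\qquad D+qb'+t'=\int_{s_X}^1\frac{ds}{g_2}.
\]

Write $\mu/\nu=\chi\,e^{-\psi}(1-s_X)/(1-s_Y)$. For $0<\chi<1$, the vector $w(s)$ stays in the cone $z_0>|z_1|$ on $[s_X,1]$, so $\sqrt Q$ is positive and concave there. For $\chi=1$ we would have $Q(1)=0$. Given $\theta$ and $\chi\in(0,1)$, the time $a'$ decreases from $\infty$ to $0$ as $\nu$ runs through its admissible values. So the equation $a'=a$ determines $\nu$, continuously in $(\theta,\chi)$. We impose it from now on.

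Consider a sequence of such pairs, with $\psi$ bounded. Fix a norm on polynomials of degree at most two. We claim that, along a subsequence, one of the following holds.
\begin{enumerate}[(1)]
\item $Q$ converges, and the limit of $g_1$ is positive on $[s_X,1]$.
\item $\|Q\|\to\infty$, $Q/\|Q\|\to\bar Q$ with $\bar Q(1)>0$, and $t'\to0$.
\item $\|Q\|\to\infty$, $Q/\|Q\|\to\bar Q$ with $\bar Q(1)=0$, and $qb'+t'\to pa$.
\end{enumerate}
The positivity in (1) follows from Fatou's lemma. In the other two cases $\sqrt{\bar Q}$ is concave, so $\bar Q>0$ on $(s_X,1)$. This gives the conclusion of (2).

In case (3) we show that $g_1/((s-s_X)(1-s))\to\infty$ uniformly. On $[0,1]$, concavity and $Q(1)>2|\rho|$ give
\[
g_1(s)\ge Q(s)-2|\rho|\ge2\sqrt{2|\rho|}\,\big(\sqrt{Q(0)}-\sqrt{2|\rho|}\big)(1-s),
\]
and $Q(0)\to\infty$. On $[s_X,0]$ it suffices to note that $r_1=(s-s_X)/p$, that $Q(s_X)>0$, and that $\bar Q$ has at most a simple zero at $s_X$. By \eqref{g12}, $g_2/g_1\to1$ uniformly, so $D+qb'+t'\to pa$. Finally $D\to0$. If $\bar Q(s_X)>0$, this holds because $s_Y\le1-\min(1,q)$. Otherwise $\disc\bar Q>0$, and it follows from \eqref{angle}. The claim is proved.

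Let $\theta\in[\theta_0,\theta_1]\subset(0,\theta_*)$. As $\chi\to0$, the polynomial $Q/\|Q\|$ tends to a multiple of $(s-s_X)^2$. We are then in case (2), and also $b'\to0$. As $\chi\to1$ we are in case (3). Since $0<qb+t<pa$, there is a connected set of solutions of $qb'+t'=qb+t$ over $[\theta_0,\theta_1]$. Along such solutions case (3) cannot occur.

As $\theta\to0$, the bound $g\ge2|\rho|(r_1-r_2)$ keeps $g$ away from $0$ on $YB$. So $b'\to0$ and $t'\to qb+t>t$. As $\theta\to\theta_*$ we have $t'\to0$. This is clear in case (2), and in case (1) if $\theta_*=1$. Case (1) with $\theta_*<1$ would give $D\to0$, which contradicts \eqref{angle}. Hence $t'=t$ for some solution, and then $b'=b$.

Finally let $\psi\to0$ in these solutions. Cases (2) and (3) are excluded. In case (1), any limit of $\theta$ lies in $(0,1)$, because $b,t>0$. The limit pair is critical with times $a,b,t$ and span $0$. \qed

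\subsection{Almost extremal functions}

The upper bound on $C_n$ is Theorem~\ref{thm-main}. We prove the lower bound for a fixed critical pair. Since $C_n\ge1$, we may assume that $n$ is large. The constants in $O(\cdot)$ do not depend on $n$.

For a side $S$ of slope $k$, let $d\tau=dr/g$ and
\[
J_S=\int_S\frac{\bg}g\,ds=k\int_S\bg\,d\tau .
\]
We have $\partial_r(\bg/g)=Q'^2/8g^2$, so Green's formula on $T$ gives
\begin{equation}\label{green}
\tfrac12\log M+\bg(0)D=\eps\,(J_{XA}-J_{YB}-J_{BA}).
\end{equation}
Moreover $d(x,y)^2/4D=(n-1)\bg(0)D$. It is therefore enough to find $f$ such that
\begin{equation}\label{goal}
\eps\log\frac{\|P_tf\|_{q,b,y}}{\|f\|_{p,a,x}}\ge\eps\,n\,(J_{XA}-J_{YB}-J_{BA})-O(1).
\end{equation}

Realize $E^n_\rho$ as the quadric $z_0^2+\sgn(\rho)(z_1^2+\dots+z_n^2)=1$, with $z_0>0$ if $\rho<0$, and with the metric rescaled. Let $z=(z_0,z_1)$. For $\alpha,\beta\in\R^2$,
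\begin{equation}\label{model}
L\ip\alpha z=-\frac{n\rho}{n-1}\ip\alpha z,\qquad
\Gamma\big(\ip\alpha z,\ip\beta z\big)=\frac\rho{n-1}\big(\ip\alpha\beta-\ip\alpha z\ip\beta z\big).
\end{equation}
With $w$ as in \eqref{w}, define on $T$
\[
Z=\frac w{\sqrt g},\qquad\alpha=\frac{\sqrt g}{2\rho}\,w' .
\]
Then $\ip\alpha Z=Q'/4\rho$. On a side of slope $k$, with a dot now standing for $d/d\tau$, one computes
\begin{equation}\label{ode}
\dot Z=-\rho Z+2k\rho\big(\alpha-\ip\alpha ZZ\big),\qquad
\dot\alpha=\rho\big(1+2k\ip\alpha Z\big)\alpha,\qquad
\rho\big(\ip\alpha\alpha-\ip\alpha Z^2\big)=\bg .
\end{equation}
For $r=0$ we have $\ip ZZ=1$, so $Z_X$ and $Z_Y$, completed by zeros, are points of $E_\rho^n$. By \eqref{angle} their distance is $\delta\sqrt{n-1}$. Up to an isometry, we may thus take $x=Z_X=(1,0)$ and $y=Z_Y$.

\medskip\noindent\emph{Step 1: bounds from a controlled diffusion.}
Let $H_\tau$ be a bounded smooth vector field and let $(\xi_\tau)$ have generator $L+2kH_\tau$. Girsanov's theorem and Jensen's inequality give the classical bound
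\begin{equation}\label{jensen}
\log\|e^v\|_{k,u,\xi_0}\ge\EE\Big[v(\xi_u)-k\int_0^u|H_\tau(\xi_\tau)|^2d\tau\Big]\qquad(k\ge0),
\end{equation}
and the opposite inequality for $k\le0$.

We run such a diffusion along $XA$ starting from $x$, or along $YBA$ starting from $y$, with $k$ the slope of the current side. We take $H_\tau=n\,\zeta(z)\nabla\ip{\alpha_\tau}z$, where $\zeta\in C_c^\infty(\R^2)$ equals $1$ near the path of $Z$. By \eqref{model}, the process $z_\tau=z(\xi_\tau)$ has drift $\frac n{n-1}W(\tau,z_\tau)$, where
\[
W(\tau,z)=-\rho z+2k\rho\,\zeta(z)\big(\alpha_\tau-\ip{\alpha_\tau}zz\big),
\]
and its quadratic variation grows at rate $O\big((1+|z_\tau|^2)/n\big)$. The first and second derivatives of $W$ in $z$ are bounded, and $\dot Z=W(\tau,Z)$ by \eqref{ode}. Gronwall's lemma gives $\EE|z_\tau-Z_\tau|^2=O(1/n)$. Taylor's formula and a second use of Gronwall's lemma then give $|\EE z_\tau-Z_\tau|=O(1/n)$.

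Consequently $\EE F(z_\tau)=F(Z_\tau)+O(1/n)$ whenever $F$ is $C^2$ near $Z_\tau$ and $|F(z)|=O(1+|z|^2)$ on $E^n_\rho$. In particular $\EE|H_\tau(\xi_\tau)|^2=n\bg+O(1)$, uniformly in $\tau$. For such $F$, the bound \eqref{jensen} yields
\begin{equation}\label{one}
\log\|e^{nF}\|_{p,a,x}\ge n\big(F(Z_A)-J_{XA}\big)+O(1)\qquad(p\ge0),
\end{equation}
and the opposite inequality for $p\le0$. The same holds on $YB$, with $q,b,y,Z_B$ in place of $p,a,x,Z_A$. Using \eqref{jensen} on $BA$ and then on $YB$, we also get
\begin{equation}\label{two}
\log\|P_te^{nF}\|_{q,b,y}\ge n\big(F(Z_A)-J_{YB}-J_{BA}\big)+O(1)\qquad(q\ge0).
\end{equation}

\medskip\noindent\emph{Step 2: the sphere.}
On a side of slope $k$ and time $u$, let
\[
U_\tau(z)=\ip{\alpha_\tau}{z-Z_\tau}-k\int_\tau^u\bg .
\]
By \eqref{model} and \eqref{ode},
\[
\partial_\tau U+LU+kn\Gamma(U)=-k\rho\,\ip{\alpha_\tau}{z-Z_\tau}^2+O(1/n),
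\]
uniformly on the sphere. For $k\ge0$ the maximum principle gives, at every point,
\begin{equation}\label{barrier}
\log\|e^{nU_u}\|_{k,u,\cdot}\le nU_0+O(1),
\end{equation}
and for $k\le0$ it gives the opposite inequality. These bounds complement \eqref{one}. So, with $F_A=\ip{\alpha_A}{z-Z_A}$ and $F_B=\ip{\alpha_B}{z-Z_B}$, and for exponents of any sign,
\[
\log\|e^{nF_A}\|_{p,a,x}=-nJ_{XA}+O(1),\qquad\log\|e^{nF_B}\|_{q,b,y}=-nJ_{YB}+O(1).
\]
Take $f=e^{nF_A}$. If $p>1$ and $q\ge0$, the first formula and \eqref{two} give \eqref{goal}. If $p<1$, then \eqref{barrier} on $BA$ gives $\log P_tf\le n(F_B-J_{BA})+O(1)$, and \eqref{goal} follows from the two formulas.

\medskip\noindent\emph{Step 3: the hyperbolic space.}
For $\rho<0$ the square term of Step 2 has the wrong sign, and another test function is needed. We look for $F$ as in Step 1 with
\begin{equation}\label{hyp}
\log P_a(e^{nF})(x)\le n\big(F(Z_A)-pJ_{XA}\big)+O(1).
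\end{equation}
Then $f=e^{nF/p}$ satisfies \eqref{goal}, by \eqref{two}.

We use polar coordinates around $x$, through $\log z_0$ and $\cos\phi=z_1/\sqrt{z_0^2-1}$. These two variables are independent under $P_a(x,\cdot)$. On $XA$, formula \eqref{w} reads $w=\sqrt{g_0}\,(1+\beta r,hr)$, with $g_0=Q(s_X)$, $h\ge0$ and $1+\beta r>0$. Putting $j=g_0h^2/2|\rho|$, we have
\[
g=g_0(1+\beta r)^2+2\rho r(1+jr).
\]

For the radial part, let $G(\omega)=\rho(e^{-2\omega}-1)$. This function is concave and bounded on $[0,\infty)$. By \eqref{model},
\[
L\log z_0=-\rho+O(1/n),\qquad n\Gamma(\log z_0)=G(\log z_0)+O(1/n),
\]
uniformly on $E^n_\rho$. Along $XA$, let $\omega$ be the logarithm of the first coordinate of $Z$, so that
\[
e^{2\omega}=\frac{g_0(1+\beta r)^2}g,\qquad G(\omega)=\frac{2\rho^2r(1+jr)}{g_0(1+\beta r)^2},
\qquad\text{and set}\qquad
\lambda=\frac{g_0(\beta-j)}{2\rho}\,\frac{1+\beta r}{1+jr}.
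\]
Using $d/d\tau=g\,d/dr$ and $2p^2\bg=g_0j+(g_0\beta^2+2\rho j)r$, one checks that
\begin{equation}\label{radial}
\dot\omega=-\rho+2\lambda G(\omega),\qquad\dot\lambda=-\lambda^2G'(\omega),\qquad
p^2\bg=\lambda^2G(\omega)+\frac{j\,g}{2(1+jr)}.
\end{equation}
Let $U_\tau=\lambda_\tau(\log z_0-\omega_\tau)-\int_\tau^a\lambda^2G(\omega)$. The first two identities give
\[
\partial_\tau U+LU+n\Gamma(U)=\lambda^2\big(G(\log z_0)-G(\omega)-G'(\omega)(\log z_0-\omega)\big)+O(1/n),
\]
which is at most $O(1/n)$ by concavity. So, for some $K$ independent of $n$, the function $e^{nU_\tau-K\tau}$ is a positive local supermartingale along the diffusion generated by $L$. It follows that
\begin{equation}\label{rad}
\log P_a\big(z_0^{\,n\lambda_a}\big)(x)\le n\Big(\lambda_a\omega_a-\int_0^a\lambda^2G(\omega)\,d\tau\Big)+O(1).
\end{equation}

For the angular part, $\cos\phi$ has density $O(\sqrt n)\,(1-c^2)^{(n-3)/2}$ on $(-1,1)$. Its value at $Z_A$ is $c_A=\sqrt{j/(1+j)}$. With $\mu=\sqrt{j(1+j)}$, the function $\mu c+\frac12\log(1-c^2)$ is maximal at $c_A$, and its second derivative is at most $-1$. Hence
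\begin{equation}\label{ang}
\log P_a\big(e^{n\mu\cos\phi}\big)(x)\le n\Big(\mu c_A-\frac12\log(1+j)\Big)+O(1).
\end{equation}

The third identity in \eqref{radial} integrates to
\[
pJ_{XA}=\int_0^a\lambda^2G(\omega)\,d\tau+\frac12\log(1+j).
\]
So \eqref{rad} and \eqref{ang} add up to \eqref{hyp}, for $F=\lambda_a\log z_0+\mu\cos\phi$. This function has logarithmic growth, and it is smooth near $Z_A$ because $\omega_a>0$. This completes the proof of Theorem~\ref{thm-sharp}. \qed

\begin{thebibliography}{99}

\bibitem{bbg1} D. Bakry, F. Bolley and I. Gentil. Dimension dependent hypercontractivity for Gaussian kernels. \emph{Probab. Theory Related Fields} 154 (2012), 845--874. Numbering as in arXiv:1003.5072.

\bibitem{bbg2} D. Bakry, F. Bolley and I. Gentil. The Li-Yau inequality and applications under a curvature-dimension condition. \emph{Ann. Inst. Fourier} 67 (2017), 397--421.

\bibitem{be} D. Bakry and M. \'Emery. Diffusions hypercontractives. \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

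\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{bgl2} D. Bakry, I. Gentil and M. Ledoux. On Harnack inequalities and optimal transportation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14 (2015), 705--727.

\bibitem{bl} D. Bakry and M. Ledoux. A logarithmic Sobolev form of the Li-Yau parabolic inequality. \emph{Rev. Mat. Iberoam.} 22 (2006), 683--702.

\bibitem{bamler} R. Bamler. Entropy and heat kernel bounds on a Ricci flow background. arXiv:2008.07093.

\bibitem{bg} F. Baudoin and N. Garofalo. Perelman's entropy and doubling property on Riemannian manifolds. \emph{J. Geom. Anal.} 21 (2011), 1119--1131.

\bibitem{browder} F. E. Browder. On continuity of fixed points under deformations of continuous mappings. \emph{Summa Brasil. Math.} 4 (1960), 183--191.

\bibitem{carlen} E. A. Carlen. Superadditivity of Fisher's information and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 101 (1991), 194--211.

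\bibitem{es} A. Eskenazis and Y. Shenfeld. Intrinsic dimensional functional inequalities on model spaces. arXiv:2303.00784.

\bibitem{gross} L. Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{hkp} S. Honda, A. Krist\'aly and A. P\^irvuceanu. Hypercontractivity of the heat flow on ${\sf RCD}(0,N)$ spaces: sharpness and rigidities. arXiv:2503.15236.

\bibitem{koirala} R. Koirala. Sharp Gaussian isoperimetry along a Ricci flow. arXiv:2605.21193.

\bibitem{kuwada} K. Kuwada. Space-time Wasserstein controls and Bakry-Ledoux type gradient estimates. \emph{Calc. Var. Partial Differential Equations} 54 (2015), 127--161.

\bibitem{lieb} E. H. Lieb. Gaussian kernels have only Gaussian maximizers. \emph{Invent. Math.} 102 (1990), 179--208.

\bibitem{nelson} E. Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12 (1973), 211--227.

\bibitem{wang} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109 (1997), 417--424.

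\bibitem{wangbook} F.-Y. Wang. \emph{Analysis for diffusion processes on Riemannian manifolds}. World Scientific, 2014.

\end{thebibliography}

\end{document}
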